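\documentclass{article}

\usepackage{hyperref}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\DeclareMathOperator\E{E}
\DeclareMathOperator\K{K}
\DeclareMathOperator\SK{SK}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\St{St}
\DeclareMathOperator\D{D}
\DeclareMathOperator\Ker{Ker}
\DeclareMathOperator\dlog{dlog}

\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\N{\mathbb N}
\newcommand\eps{\varepsilon}
\newcommand\leqt{\trianglelefteq}
\newcommand{\ds}[2]{\langle #1, #2 \rangle}

\title{A Higman embedding theorem for unstable \(\K\)-theory of commutative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a finitely generated commutative ring \(R\) such that, for every \(n \geq 3\), the kernels of \(\SL(n, R) / \E(n, R) \to \SL(n, R') / \E(n, R')\) for finitely generated commutative \(R\)-algebras \(R'\) are precisely the recursively presented abelian groups. We prove the same for \(\K_0\) and \(\K_2\). In particular, there is an ideal of a polynomial ring over \(\Z\) whose relative \(\SK_1\) contains every countable abelian group.
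\end{abstract}

\section{Introduction}

Let \(G\) be a reductive group scheme of local isotropic rank \(\geq 2\) over a commutative ring \(R\), for example \(\SL_n\) with \(n \geq 3\). The group \(G(R)\) has a normal elementary subgroup \(\E_G(R)\). This was proved by Andrei Suslin \cite{suslin} for \(\SL_n\), by Giovanni Taddei \cite{taddei} for Chevalley groups, by Victor Petrov and Anastasia Stavrova \cite{petrov-stavrova} for globally isotropic groups, and by Egor Voronetsky \cite{loc-iso} in general. The quotient \(\K_1^G(R) = G(R) / \E_G(R)\) and its relative versions are the part of the normal structure of \(G(R)\) that commutator calculations leave undetermined.

The general theorems about \(\K_1^G(R)\) say that it is not far from abelian. If \(R\) is Noetherian and finite-dimensional, then it is nilpotent-by-abelian for general linear and Chevalley groups \cite{bak, hazrat-vavilov}. Voronetsky has recently obtained solvability results for isotropic and locally isotropic groups \cite{nilpotency, solvability}. These theorems do not say which abelian groups can occur inside \(\K_1^G(R)\).

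The natural setting for this question is that of finitely generated rings. Without a finiteness assumption one does not expect any restrictions, since already every abelian group is the class group of a Dedekind domain \cite{claborn}. For Dedekind rings of arithmetic type Hyman Bass, John Milnor, and Jean-Pierre Serre \cite{bms} proved that \(\SL(n, R, I) / \E(n, R, I)\) is finite cyclic. For regular finitely generated rings the conjecture of Bass \cite{bass} predicts that the stable \(\K\)-groups are finitely generated. This fails for singular rings, e.g. \(\K_2\) of dual numbers contains a module of differentials \cite{dual}. Nevertheless, some restrictions survive: David Jaffe \cite{jaffe} showed that the torsion in the Picard group of a finitely generated ring involves only finitely many primes.

We show that for \(\K_0\), \(\K_1\), and \(\K_2\) only the restriction imposed by computability survives. Theorem \ref{main} gives a single finitely generated ring \(R\) such that an abelian group is isomorphic to
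\[
    \bigl(\SL(n, R) \cap \E(n, R')\bigr) / \E(n, R)
\]
for some finitely generated ring \(R' \supseteq R\) if and only if it is recursively presented. It also gives such rings for \(\K_0\) and for stable and unstable \(\K_2\). This is an analogue of Graham Higman's description \cite{higman} of the finitely generated subgroups of finitely presented groups. In theorem \ref{universal} we deduce that one group \(\SL(n, P, I) / \E(n, P, I)\), where \(P\) is a polynomial ring over \(\Z\), contains all countable abelian groups. We also obtain finitely presented Steinberg groups over a commutative ring with unsolvable word problem. Finally, theorem \ref{reductive} carries the embedding result over to Chevalley groups other than \(\mathsf B_2\) and, away from finitely many primes, to locally isotropic groups. In particular, these \(\K_1\)-groups are not residually finite.

Our rings are singular, so the results have no bearing on the conjecture of Bass. Also, we classify kernels and subgroups; we do not determine which groups occur as the whole \(\K_1^G(R)\). The closest result on non-computability that we know of concerns \(\K\)-groups of computably presented C*-algebras \cite{c-star}.

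The proof starts from the relation between \(\K_2\) of a nilpotent ideal and differential forms modulo exact ones, due to Wilberd van der Kallen \cite{dual}, Spencer Bloch \cite{bloch}, and Hendrik Maazen and Jan Stienstra \cite{maazen-stienstra}. Examples going back to Hans-J\"org Reiffen \cite{reiffen} show that in characteristic zero a non-zero nilpotent element may have zero differential. We build an integral example of this kind from a \(3 \times 4\) grid and use it to embed cokernels of certain differential operators into \(\K_2\), without inverting any primes. Then we show that these operators simulate counter machines. Encoding counter machines by relations in a module is an idea familiar from Olga Kharlampovich's work \cite{kharlampovich}. Undecidability results for linear partial differential equations were proved by Jan Denef and Leonard Lipshitz \cite{denef-lipshitz}.

\section{Dennis--Stein symbols}

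From now on rings are commutative and unital, and \(\Omega^i_R\) denotes differential forms over \(\Z\). We let \(3 \leq n \leq \infty\), where \(n = \infty\) means the stable groups, and write
\begin{align*}
    \K_2(n, R) &= \Ker\bigl(\St(n, R) \to \E(n, R)\bigr), \\
    \SK_1(n, R) &= \SL(n, R) / \E(n, R), \\
    \SK_1(n, R, I) &= \SL(n, R, I) / \E(n, R, I).
\end{align*}
Here \(\SL(n, R, I)\) is the principal congruence subgroup and \(\E(n, R, I)\) is the normal closure in \(\E(n, R)\) of the elementary matrices of level \(I\).

A \textit{split nilpotent pair} \((S, N)\) over a ring \(T\) is a \(T\)-algebra \(S = T \oplus N\), where \(N\) is a nilpotent ideal. Let \(\D(S, N)\) be the abelian group with generators \(\ds ab\), where \(a, b \in S\) and at least one of them lies in \(N\), and relations
\begin{align}
    \ds ab &= -\ds ba, \tag{D1} \\
    \ds ab + \ds ac &= \ds a{b + c - abc}
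        && \text{if } a \in N \text{ or } b, c \in N, \tag{D2} \\
    \ds a{bc} &= \ds{ab}c + \ds{ca}b
        && \text{if one of } a, b, c \text{ lies in } N. \tag{D3}
\end{align}
Note that \(\ds a0 = 0\) by (D2). We use the following theorem of van der Kallen, Maazen, and Stienstra \cite{vdk-maazen-stienstra, maazen-stienstra}, with the signs as in \cite[III.5.11]{weibel}. For every \(3 \leq n \leq \infty\) the formula
\[
    \ds ab \mapsto
    x_{21}\bigl(\tfrac{-b}{1 - ab}\bigr)\, x_{12}(-a)\, x_{21}(b)\,
    x_{12}\bigl(\tfrac a{1 - ab}\bigr)\, h_{12}(1 - ab)^{-1}
\]
defines an isomorphism
\[
    \D(S, N) \cong \Ker\bigl(\K_2(n, S) \to \K_2(n, T)\bigr).
\]
We identify these groups. Note that each symbol is a word in the generators \(x_{12}\) and \(x_{21}\) only.

\begin{lemma} \label{quotient}
    Let \((S, N)\) be a split nilpotent pair and \(J \subseteq N\) an ideal. Then \(\D(S, N) \to \D(S / J, N / J)\) is surjective, and its kernel is generated by the symbols \(\ds ja\) with \(j \in J\), \(a \in S\).
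\end{lemma}
\begin{proof}
    For \(j \in J\) we have \(\ds a{b + j} = \ds ab + \ds a{j (1 - ab)^{-1}}\) by (D2). Hence, modulo the subgroup generated by the listed symbols, \(\ds ab\) depends only on the residues of \(a\) and \(b\) modulo \(J\). Every defining relation of \(\D(S / J, N / J)\) lifts to one of \(\D(S, N)\), so we obtain the inverse homomorphism.
\end{proof}

\begin{lemma} \label{dlog}
    For every split nilpotent pair there is a homomorphism
    \[
        \dlog \colon \D(S, N) \to \Omega^2_S, \quad
        \ds ab \mapsto (1 - ab)^{-1}\, da \wedge db.
    \]
\end{lemma}
\begin{proof}
    The relation (D1) is clear. For (D2) use the identities
    \begin{align*}
        1 - a(b + c - abc) &= (1 - ab)(1 - ac), \\
        da \wedge d(b + c - abc) &= (1 - ac)\, da \wedge db + (1 - ab)\, da \wedge dc.
    \end{align*}
    For (D3) use \(da \wedge d(bc) = d(ab) \wedge dc + d(ca) \wedge db\).
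\end{proof}

The next lemma passes from \(\K_2\) to \(\K_1\) by means of Milnor's double of a ring \cite{milnor}. It relies on two more known results. Quillen's homotopy invariance \cite{quillen} says that \(\K_i(T[y]) = \K_i(T)\) for the stable groups if \(T\) is regular Noetherian. Suslin's theorem \cite{suslin} says that \(\SL(n, P) = \E(n, P)\) for \(n \geq 3\) if \(P\) is a polynomial ring over \(\Z\).

\begin{lemma} \label{double}
    Let \((S, N)\) be a split nilpotent pair over a regular Noetherian ring \(T\). Let \(P = T[y_1, \ldots, y_k] \to S\) be a surjection of \(T\)-algebras with kernel \(I\), and put \(R = P \times_S P\). Then there are injective homomorphisms
    \[
        \D(S, N) \to \SK_1(n, P, I) \to \SK_1(n, R),
    \]
    natural in these data and compatible with increasing \(n\). The image of \(\D(S, N)\) is contained in the image of \(\SL(2, R)\). If \(T\) is a polynomial ring over \(\Z\), then both homomorphisms are bijective and \(R\) is a reduced finitely generated ring.
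\end{lemma}
\begin{proof}
    The ring \(R\) is the direct sum of the ideal \(I \times 0\) and the diagonal copy of \(P\). Therefore
    \[
        \SL(n, R) = \SL(n, P, I) \rtimes \SL(n, P), \quad
        \E(n, R) = \E(n, P, I) \rtimes \E(n, P).
    \]
    So \(g \mapsto (g, 1)\) induces an injection \(\SK_1(n, P, I) \to \SK_1(n, R)\), which is bijective if \(\SL(n, P) = \E(n, P)\). Also, \(R \subseteq P \times P\) is reduced and is a finite \(P\)-module.

    The kernel of the surjection \(\St(n, P) \to \St(n, S)\) is the normal closure of the elements \(x_{ij}(a)\) with \(a \in I\), and its image in \(\E(n, P)\) is \(\E(n, P, I)\). Lifting to \(\St(n, P)\) and projecting to \(\E(n, P)\), we obtain an exact sequence
    \[
        \K_2(n, P) \to \K_2(n, S) \xrightarrow{\partial} \SK_1(n, P, I) \to \SK_1(n, P).
    \]
    A word in \(x_{12}\) and \(x_{21}\) lifts to a word of the same kind, which proves the claim about \(\SL(2, R)\).

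    Suppose that \(\xi \in \D(S, N)\) and \(\partial(\xi) = 1\). Then the image of \(\xi\) in the stable group \(\K_2(S) = \D(S, N) \oplus \K_2(T)\) comes from \(\K_2(P) = \K_2(T)\), so \(\xi = 0\). Finally, \(\K_2(n, S) = \D(S, N) \rtimes \K_2(n, T)\) and \(\partial\) is trivial on the second factor. Hence \(\partial\) maps \(\D(S, N)\) onto \(\SK_1(n, P, I)\) whenever \(\SK_1(n, P) = 1\).
\end{proof}

\section{Nilpotent constants}

Let \(X = \{1, 2, 3\} \times \{1, 2, 3, 4\}\). We call the elements of \(X\) \textit{cells}, and we call its three rows and four columns \textit{lines}. A subset of \(X\) is \textit{collinear} if it is contained in a line. This line is unique as soon as the subset has at least two cells. Let \(\rho(c)\) and \(\kappa(c)\) be the row and the column containing a cell \(c\).

The ring \(C = \Z[u_c \mid c \in X] / (u_c^2 \mid c \in X)\) has the basis \(u_Y = \prod_{c \in Y} u_c\), \(Y \subseteq X\). Let \(J_0 \subseteq C\) be the additive span of
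\begin{itemize}
    \item the monomials \(u_Y\) for non-collinear \(Y\);
    \item the differences \(u_{\rho(c) \setminus \{c\}} - u_{\kappa(c) \setminus \{c\}}\) for all cells \(c\);
    \item the differences \(u_\ell - u_{\ell'}\) for all lines \(\ell\), \(\ell'\).
\end{itemize}
This is an ideal. Indeed, the product of \(u_c\) with the element of the second type attached to \(c\) is of the third type. In every other product of a variable with a listed element, each monomial is zero or non-collinear.

Put \(B = C / J_0\). Denote by \(f \in B\) the common image of all \(u_\ell\), and by \(\bar u_c\) the common image of \(u_{\rho(c) \setminus \{c\}}\) and \(u_{\kappa(c) \setminus \{c\}}\). As an abelian group \(B = \Z \oplus B_1 \oplus \Z f\), where \(B_1\) is spanned by the images of \(u_Y\) for non-empty proper subsets \(Y\) of lines and \(f\) has infinite order. The ideal \(B_+ = B_1 \oplus \Z f\) is nilpotent and \(f B_+ = 0\).

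Now let \(T\) be any ring and \(M\) a \(T\)-module with a chosen list of generators \(m_1, \ldots, m_r\). Consider the \(T\)-algebra
\[
    \widetilde S = T \oplus \bigoplus_{j = 1}^r T \otimes B_+,
\]
in which distinct copies of \(T \otimes B_+\) annihilate each other. Let \(f_j\) be the element \(f\) in the \(j\)-th copy. The kernel \(J\) of the map \(\bigoplus_j T f_j \to M\), \(f_j \mapsto m_j\), is an ideal of \(\widetilde S\). We define a ring and an abelian group by
\begin{align*}
    S = S(M; m_1, \ldots, m_r) &= \widetilde S / J = T \oplus (T \otimes B_1)^r \oplus M, \\
    Q = Q(M; m_1, \ldots, m_r) &= (M \otimes_T \Omega^1_T) \Big/ \sum_{j = 1}^r m_j \otimes dT.
\end{align*}
Here \(m_j \otimes dT = \{m_j \otimes dv \mid v \in T\}\) is only an additive subgroup, not a submodule. Put \(N = (T \otimes B_1)^r \oplus M\). Then \((S, N)\) is a split nilpotent pair over \(T\), and \(M\) is an ideal of \(S\) with \(MN = 0\). The ring \(\widetilde S\) itself is the special case of a free module with its basis.

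\begin{lemma} \label{symbols}
    There is a homomorphism \(\theta \colon Q \to \D(S, N)\) such that \(\theta(\mu \otimes dv) = \ds \mu v\). Moreover, \(\ds \mu{v + b} = \ds \mu v\) for all \(\mu \in M\), \(v \in T\), \(b \in N\).
\end{lemma}
\begin{proof}
    Fix \(j\) and \(a \in S\), and consider the elements \(u_c\), \(\bar u_c\) in the \(j\)-th copy of \(B_+\). For every line \(\ell\) we have \(m_j = \prod_{c \in \ell} u_c\), so repeated use of (D3) gives
    \[
        \ds a{m_j} = \sum_{c \in \ell} \ds{a \bar u_c}{u_c}.
    \]
    Summing first over the rows and then over the columns, we get
    \[
        3 \ds a{m_j} = \sum_{c \in X} \ds{a \bar u_c}{u_c} = 4 \ds a{m_j}.
    \]
    Thus \(\ds{m_j}a = 0\) for all \(a \in S\).

    Since \(M^2 = 0\), the symbol \(\ds \mu a\) is additive in \(\mu \in M\) by (D1) and (D2). For \(t \in T\) and \(b \in N\) we have
    \[
        0 = \ds{m_j}{tb} = \ds{m_j t}b + \ds{b m_j}t = \ds{m_j t}b.
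    \]
    The elements \(m_j\) generate \(M\), so \(\ds \mu b = 0\) for all \(\mu \in M\) and \(b \in N\). Now (D2) and \(\mu b = 0\) imply the second claim of the lemma. In particular, for \(v, w \in T\) we have
    \[
        \ds \mu v + \ds \mu w = \ds \mu{v + w - \mu vw} = \ds \mu{v + w}.
    \]
    So the map \((\mu, v) \mapsto \ds \mu v\) is biadditive, and by (D3) it satisfies the Leibniz rule \(\ds \mu{vw} = \ds{\mu v}w + \ds{\mu w}v\). These are the defining relations of the abelian group \(M \otimes_T \Omega^1_T\) in terms of the generators \(\mu \otimes dv\). The resulting homomorphism vanishes on all \(m_j \otimes dT\).
\end{proof}

To prove that \(\theta\) is injective we need an invariant that detects closed forms which are not exact. The map \(\dlog\) of the ring \(S\) does not detect them, so we apply \(\dlog\) before factoring out \(J_0\).

\begin{lemma} \label{invariant}
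    There is a homomorphism \(\D(T \otimes B, T \otimes B_+) \to \Omega^1_T / dT\) that maps \(\ds{sf}t\) to \(s\, dt\) for all \(s, t \in T\).
\end{lemma}
\begin{proof}
    The module \(\Omega^2_{T \otimes C}\) is graded by \(\N^X\), and we regard subsets of \(X\) as square-free degrees. The relations \(u_c^2 = 0\) and their differentials do not affect the square-free degrees. Hence, for a line \(\ell\), the component of degree \(\ell\) is the same as for the polynomial ring:
    \[
        u_\ell\, \Omega^2_T
        \oplus \bigoplus_{c \in \ell} u_{\ell \setminus \{c\}}\, du_c \wedge \Omega^1_T
        \oplus \bigoplus_{\{c, c'\} \subseteq \ell} T u_{\ell \setminus \{c, c'\}}\, du_c \wedge du_{c'}.
    \]
    Choose a cell \(c(\ell)\) in each line \(\ell\). For \(\omega \in \Omega^2_{T \otimes C}\) let \(\lambda(\omega) \in \Omega^1_T / dT\) be the sum, over all seven lines, of the components of \(\omega\) in the summands \(u_{\ell \setminus \{c(\ell)\}}\, du_{c(\ell)} \wedge \Omega^1_T \cong \Omega^1_T\).

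    Let \(s, t \in T\). The value \(\lambda(d(s u_Y) \wedge d(t u_Z))\) is zero unless \(Y\) and \(Z\) are disjoint and their union is a line \(\ell\). In that case it equals \(s\, dt\) if \(c(\ell) \in Y\) and \(-t\, ds\) if \(c(\ell) \in Z\). These two forms agree modulo \(dT\). Therefore
    \[
        \lambda\bigl(d(sp) \wedge d(tq)\bigr) = \eps(pq)\, s\, dt
        \quad \text{for all } p, q \in C,
    \]
    where \(\eps \colon C \to \Z\) is the sum of the coefficients of the seven monomials \(u_\ell\). Since \(\eps\) vanishes on the ideal \(J_0\), we get \(\lambda(dj \wedge da) = 0\) for \(j \in T \otimes J_0\) and \(a \in T \otimes C\).

    The difference \(\dlog \ds ja - dj \wedge da\) is a multiple of \(j\, dj \wedge da\). If a monomial \(u_Y\) occurs in \(j\) and \(Y\) is contained in a line \(\ell\), then \(Y\) omits at most one cell of \(\ell\). As \(|\ell| \geq 3\), two such subsets of \(\ell\) cannot be disjoint. So no multiple of \(j\, dj \wedge da\) has a component of degree \(\ell\), and \(\lambda(\dlog \ds ja) = 0\).

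    By lemma \ref{quotient} the homomorphism \(\lambda \circ \dlog\) descends to \(\D(T \otimes B, T \otimes B_+)\). Its value on \(\ds{sf}t\) is \(\lambda\bigl((1 + st u_\ell)\, d(s u_\ell) \wedge dt\bigr) = s\, dt\).
\end{proof}

\begin{lemma} \label{exact}
    The sequence
    \[
        0 \to Q \xrightarrow\theta \D(S, N) \to \D(S / M, N / M) \to 0
    \]
    is exact. Suppose further that \(M\) is a submodule of a module \(M'\) with generators \(m_1, \ldots, m_r, \ldots, m_{r'}\), and let \(S'\) and \(Q'\) be the corresponding ring and group. Then \(S \subseteq S'\) and
    \[
        \Ker\bigl(\K_2(n, S) \to \K_2(n, S')\bigr) \cong \Ker(Q \to Q').
    \]
\end{lemma}
\begin{proof}
    Exactness in the middle and on the right follows from lemmas \ref{quotient} and \ref{symbols}.

    Let \(\widetilde N\), \(\widetilde Q\), \(\widetilde \theta\) be the objects attached to \(\widetilde S\), so that \(\widetilde Q = (\Omega^1_T / dT)^r\). Composing the \(r\) projections \(\widetilde S \to T \otimes B\) with the homomorphism from lemma \ref{invariant}, we obtain a left inverse of \(\widetilde \theta\). So \(\widetilde \theta\) is injective. The kernel of the surjection \(\widetilde Q \to Q\) is the image \(V\) of \(J \otimes_T \Omega^1_T\). By lemmas \ref{quotient} and \ref{symbols} the kernel of \(\D(\widetilde S, \widetilde N) \to \D(S, N)\) is \(\widetilde \theta(V)\). It follows that \(\theta\) is injective.

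    The natural homomorphism \(S \to S'\) is injective by the direct sum decompositions of these rings. It commutes with the projections onto \(T\), so the kernel of \(\K_2(n, S) \to \K_2(n, S')\) lies in \(\D(S, N)\). The homomorphism \(S / M \to S' / M'\) has a retraction, which kills the last \(r' - r\) copies of \(T \otimes B_1\). So this kernel lies in \(\theta(Q)\). It remains to use the injectivity of \(\theta\) for both \(S\) and \(S'\).
\end{proof}

\section{Pfaffian subgroups}

In this section \(\Lambda = \Z[x_1, x_2, x_3]\) and \(T = \Lambda[z]\).

Let us call a subgroup of \(\Lambda^k\) \textit{definable} if it is the projection onto the first \(k\) coordinates of the solution set of a finite system of conditions of the following two types on unknowns \(p_j \in \Lambda\):
\begin{itemize}
    \item \(\sum_j a_j p_j = 0\) for given \(a_j \in \Lambda\);
    \item the form \(p_{j_1} dx_1 + p_{j_2} dx_2 + p_{j_3} dx_3\) is \textit{exact}, i.e. lies in \(d\Lambda\).
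\end{itemize}
Definable subgroups are closed under finite products, intersections, and sums, and under images and preimages with respect to \(\Lambda\)-linear maps. For \(\varphi \colon \N \to \N\) let \(\varphi_*\) be the additive endomorphism of \(\Z[x_1]\) given by \(x_1^a \mapsto x_1^{\varphi(a)}\).

\begin{lemma} \label{machine}
    The graph of the gradient map \(\Lambda \to \Lambda^3\) is definable. If \(\varphi \colon \N \to \N\) is a total computable function, then the graph of \(\varphi_*\) is a definable subgroup of \(\Lambda^2\).
\end{lemma}
\begin{proof}
    Let \(w \in \Lambda\) and \(\omega \in \Omega^1_\Lambda\). We claim that \(\omega = dw\) if and only if the three forms \(\omega\), \(x_1 \omega + w\, dx_1\), and \(x_2 \omega + w\, dx_2\) are exact. Necessity is clear. Conversely, differentiating these forms gives \(dx_i \wedge (\omega - dw) = 0\) for \(i = 1, 2\), whence \(\omega = dw\). This proves the first assertion. Consequently the subgroups \(\Lambda_i = \Ker(\partial / \partial x_i)\) of polynomials not involving \(x_i\) are definable, and so is \(\Z[x_1] = \Lambda_2 \cap \Lambda_3\).

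    A \textit{counter machine} has finitely many counters with values in \(\N\) and a finite set \(\Sigma\) of states, including an initial state \(\mathrm{in}\) and a final state \(\mathrm{out}\). Each state \(q \neq \mathrm{out}\) carries one instruction of one of two types:
    \begin{itemize}
        \item add \(1\) to the \(i\)-th counter and go to \(q'\);
        \item if the \(i\)-th counter is positive, subtract \(1\) from it and go to \(q'\); otherwise go to \(q''\).
    \end{itemize}
    By Minsky's theorem \cite{minsky} there is a machine with two counters that transforms \((2^a, 0)\) into \((2^{\varphi(a)}, 0)\) for every \(a\). With a third counter one can pass between \(a\) and \(2^a\) by repeated doubling and halving. So we may fix a machine with three counters that transforms \((a, 0, 0)\) into \((\varphi(a), 0, 0)\).

    Let \(\eps_q\), \(q \in \Sigma\), be the standard basis of \(\Lambda^\Sigma\). We identify a configuration \((q; a_1, a_2, a_3)\) of the machine with \(x_1^{a_1} x_2^{a_2} x_3^{a_3} \eps_q\), so the configurations form a \(\Z\)-basis of \(\Lambda^\Sigma\). Let \(\Delta\) be the span of the differences between non-final configurations and their successors. It is the sum over \(q \neq \mathrm{out}\) of the subgroups
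    \[
        \Lambda (\eps_q - x_i \eps_{q'})
        \quad \text{or} \quad
        \Lambda (x_i \eps_q - \eps_{q'}) + \Lambda_i (\eps_q - \eps_{q''}),
    \]
    according to the type of the instruction. Hence \(\Delta\) is definable.

    We claim that, for \(v, w \in \Z[x_1]\), the element \(v \eps_{\mathrm{in}} - w \eps_{\mathrm{out}}\) lies in \(\Delta\) if and only if \(w = \varphi_*(v)\). Running the machine shows that \(v \eps_{\mathrm{in}} - \varphi_*(v) \eps_{\mathrm{out}} \in \Delta\). For the converse, consider the additive endomorphism of \(\Lambda^\Sigma\) that sends a configuration to the final configuration reached from it, and to \(0\) if the machine does not stop. It vanishes on \(\Delta\) and sends \(v \eps_{\mathrm{in}} - w \eps_{\mathrm{out}}\) to \((\varphi_*(v) - w) \eps_{\mathrm{out}}\). This proves the claim, and the second assertion follows.
\end{proof}

The relations of the group \(Q\) involve only the differentials of unknown polynomials, whereas definable subgroups involve the polynomials themselves. The variable \(z\) bridges this gap. We call a subgroup of \(T^k\) \textit{Pfaffian} if it is the projection onto the first \(k\) coordinates of the solution set of a finite system of congruences
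\[
    \sum_j a_j\, dv_j \equiv 0 \pmod{z^e \Omega^1_T}
\]
in unknowns \(v_j \in T\), where \(a_j \in T\) and \(e \in \{1, 2\}\) are given for each congruence. Pfaffian conditions are closed under conjunction and existential quantification.

\begin{lemma} \label{pfaffian}
    If \(H \leq \Lambda\) is definable and contains \(\Z\), then \(H + zT \leq T\) is Pfaffian.
\end{lemma}
\begin{proof}
    For \(v \in T\) write \(v = v^0 + z v' + z^2 v'' + \ldots\) with coefficients in \(\Lambda\). Let \(T_1 = \Z + zT\). We represent an unknown \(p \in \Lambda\) by any \(v \in T_1\) with \(v' = p\). For \(v \in T_1\) we have
    \begin{equation} \label{expansion}
        dv \equiv z\, dv' + (v' + 2z v'')\, dz \pmod{z^2}.
    \end{equation}
    Let us check that the following three conditions are Pfaffian.

    \textit{The condition \(v \in T_1\).} It holds if and only if there are \(w_1, w_2 \in T\) such that \(dw_i \equiv x_i\, dv \pmod z\) for \(i = 1, 2\). If \(v \in T_1\), take \(w_i = x_i (v - v^0)\). Conversely, the congruences imply that \(dw_i^0 = x_i\, dv^0\). Then \(dx_i \wedge dv^0 = 0\) for \(i = 1, 2\), so \(dv^0 = 0\) and \(v^0 \in \Z\).

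    \textit{The condition \(\sum_j a_j v_j' = 0\) on \(v_j \in T_1\), for given \(a_j \in \Lambda\).} By (\ref{expansion}) it is equivalent to \(\sum_j a_j\, dv_j \equiv 0 \pmod z\).

    \textit{The condition \(dv^0 = \sum_{i = 1}^3 p_i'\, dx_i\) on \(v \in T\) and \(p_1, p_2, p_3 \in T_1\).} It holds if and only if there are \(q_1, q_2, q_3, w \in T_1\) such that \(q_i' = x_i p_i'\) and
    \[
        z\, dv \equiv \sum_{i = 1}^3 (dq_i - x_i\, dp_i) + z\, dw \pmod{z^2}.
    \]
    Indeed, if \(q_i' = x_i p_i'\), then by (\ref{expansion}) this congruence is equivalent to the equality
    \[
        dv^0 + v'\, dz
        = \sum_{i = 1}^3 p_i'\, dx_i + \Bigl(w' + 2 \sum_{i = 1}^3 (q_i'' - x_i p_i'')\Bigr) dz,
    \]
    and the coefficients of \(dz\) can always be matched by the choice of \(w\).

    Quantifying over \(v\) in the third condition expresses the exactness of \(\sum_i p_i'\, dx_i\). It follows that for every definable subgroup \(H' \leq \Lambda^k\) the subgroup
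    \[
        \{(v_1, \ldots, v_k) \in T_1^k \mid (v_1', \ldots, v_k') \in H'\}
    \]
    is Pfaffian. We apply this to the group \(H' \leq \Lambda^3\) of gradients of elements of \(H\), which is definable by lemma \ref{machine}. Since \(H\) contains \(\Z\), an element \(v \in T\) lies in \(H + zT\) if and only if there are \(p_1, p_2, p_3 \in T_1\) such that \((p_1', p_2', p_3') \in H'\) and \(dv^0 = \sum_i p_i'\, dx_i\). This condition is Pfaffian.
\end{proof}

Let \(F = \Z^{(\N)}\) be the free abelian group of countable rank. An abelian group is \textit{recursively presented} if it is isomorphic to \(F / W\) for a recursively enumerable subgroup \(W \leq F\). Fix a computable enumeration \(e_0 = 0, e_1, e_2, \ldots\) of all elements of \(F\) without repetitions. Let \(\pi \colon T \to F\) be the additive surjection that sends \(x_1^a\) to \(e_a\) and all other monomials to \(0\).

\begin{lemma} \label{module}
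    For every recursively enumerable subgroup \(W \leq F\) there are a \(T\)-module \(M\) with generators \(m_1, \ldots, m_r\) and an element \(m_0 \in M\) such that, for \(v \in T\),
    \[
        m_0 \otimes dv \in \sum_{j = 1}^r m_j \otimes dT
        \quad \text{if and only if} \quad
        \pi(v) \in W.
    \]
\end{lemma}
\begin{proof}
    The set of triples \((a, b, c) \in \N^3\) with \(e_a + e_b - e_c \in W\) is recursively enumerable and contains \((0, 0, 0)\). So it is the image of a total computable map \((\alpha, \beta, \gamma) \colon \N \to \N^3\). The span of the corresponding polynomials \(x_1^a + x_1^b - x_1^c\) is
    \[
        V = (\alpha_* + \beta_* - \gamma_*)(\Z[x_1]).
    \]
    It contains \(1\) and is definable by lemma \ref{machine}. The map \(F \to \Z[x_1] / V\), \(e_a \mapsto x_1^a\), is additive, surjective, and vanishes on \(W\). Its composition with the map \(\Z[x_1] / V \to F / W\) induced by \(\pi\) is the canonical projection. Hence \(V = \pi^{-1}(W) \cap \Z[x_1]\), and
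    \[
        \pi^{-1}(W) = (V + x_2 \Lambda + x_3 \Lambda) + zT
    \]
    is Pfaffian by lemma \ref{pfaffian}.

    Take a system of congruences \(\sum_{j = 0}^r a_{kj}\, dv_j \equiv 0 \pmod{z^{e(k)}}\) whose solution set projects onto \(\pi^{-1}(W)\) in the coordinate \(v_0\). Put \(M_0 = \bigoplus_k T / z^{e(k)} T\) and \(m_j = (a_{kj})_k \in M_0\). Then the required equivalence holds in \(M_0 \otimes_T \Omega^1_T\). Apply it to \(v = z\), for which \(\pi(z) = 0\), and compare the coefficients of \(dz\). We see that \(m_0\) lies in the submodule \(M = \sum_{j = 1}^r T m_j\). Since \(\Omega^1_T\) is free, \(M \otimes_T \Omega^1_T\) embeds into \(M_0 \otimes_T \Omega^1_T\), so the equivalence holds for \(M\).
\end{proof}

\section{Kernels and subgroups of \texorpdfstring{\(\K\)}{K}-groups}

\begin{theorem} \label{main}
    There are finitely generated commutative rings \(R_0\), \(R_1\), \(R_2\) such that for every abelian group \(A\) and every \(3 \leq n \leq \infty\) the following conditions are equivalent:
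    \begin{enumerate}
        \item \(A\) is recursively presented;
        \item \(A \cong \Ker(\K_2(n, R_2) \to \K_2(n, R_2'))\) for a finitely generated \(R_2\)-algebra \(R_2'\);
        \item \(A \cong \Ker(\SK_1(n, R_1) \to \SK_1(n, R_1'))\) for a finitely generated \(R_1\)-algebra \(R_1'\);
        \item \(A \cong \Ker(\K_0(R_0) \to \K_0(R_0'))\) for a finitely generated \(R_0\)-algebra \(R_0'\).
    \end{enumerate}
    The rings \(R_0\) and \(R_1\) are reduced, and \(R_2\) is a finite module over \(\Z[x_1, x_2, x_3, z]\). The algebra \(R_i'\) may be chosen to contain \(R_i\) and to be independent of \(n\).
\end{theorem}
\begin{proof}
    We first show that each of the last three conditions implies the first, for arbitrary finitely generated rings. Such rings are finitely presented, so equality of their elements is recursively enumerable. Hence the groups \(\St(n, R)\), \(\SK_1(n, R)\), and \(\K_0(R)\) have recursively enumerable presentations. The generators are, respectively, the elements \(x_{ij}(a)\), the matrices of determinant \(1\), and the idempotent matrices. Ring homomorphisms act computably on these generators. So in each case the words representing elements of the kernel form a recursively enumerable set, and the relations between them are also recursively enumerable.

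    Now we construct the rings. Let \(W_k \leq F\) be the subgroup generated by the \(k\)-th recursively enumerable subset of \(F\) in a standard numbering. Every recursively presented abelian group is isomorphic to some \(F / W_k\). Fix a computable isomorphism \(F \cong \bigoplus_k F\), and let \(W \leq F\) be the recursively enumerable subgroup corresponding to \(\bigoplus_k W_k\). Take \(M\) and \(m_0, \ldots, m_r\) from lemma \ref{module} applied to \(W\). Put
    \[
        R_2 = S = S(M; m_1, \ldots, m_r), \quad
        R_1 = P \times_S P, \quad
        R_0 = P_1 \times_{R_1} P_1.
    \]
    Here \(P \to S\) is a surjection from a polynomial algebra over \(T = \Z[x_1, x_2, x_3, z]\), and \(P_1 \to R_1\) is a surjection from a polynomial ring over \(\Z\), both in finitely many variables. By lemma \ref{module} the rule \(\pi(v) \mapsto m_0 \otimes dv\) defines an embedding
    \begin{equation} \label{embedding}
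        F / W \to Q = Q(M; m_1, \ldots, m_r).
    \end{equation}

    Let \(A \cong F / W_k\), and let \(W' \leq F\) be the sum of \(W\) and the \(k\)-th summand of \(F\). This subgroup is recursively enumerable and \(W' / W \cong A\). Lemma \ref{module} applied to \(W'\) gives a module \(L\) with generators \(l_1, \ldots, l_s\) and an element \(l_0 \in L\). Consider the module \(M' = M \oplus L\) with the generators
    \[
        (m_1, 0), \ldots, (m_r, 0), \quad (0, l_1), \ldots, (0, l_s), \quad (m_0, l_0).
    \]
    Let \(R_2' = S'\), \(N'\), and \(Q'\) be the corresponding ring, ideal, and group. An element \(\omega \in M \otimes_T \Omega^1_T\) vanishes in \(Q'\) if and only if there is \(v \in T\) such that
    \[
        \omega - m_0 \otimes dv \in \sum_{j = 1}^r m_j \otimes dT
        \quad \text{and} \quad
        l_0 \otimes dv \in \sum_{j = 1}^s l_j \otimes dT.
    \]
    The second condition says that \(\pi(v) \in W'\). So \(\Ker(Q \to Q')\) is the image of \(W' / W \cong A\) under (\ref{embedding}). By lemma \ref{exact} we obtain the second condition of the theorem, and the kernel in it is that of \(\D(S, N) \to \D(S', N')\).

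    Adjoining finitely many variables to \(P\), extend \(P \to S \subseteq S'\) to a surjection \(P' \to S'\). Put \(R_1' = P' \times_{S'} P' \supseteq R_1\). Lemma \ref{double} identifies the map \(\SK_1(n, R_1) \to \SK_1(n, R_1')\) with \(\D(S, N) \to \D(S', N')\). This gives the third condition.

    In the same way extend \(P_1 \to R_1\) to a surjection \(P_1' \to R_1'\), and put \(R_0' = P_1' \times_{R_1'} P_1' \supseteq R_0\). Milnor's Mayer--Vietoris sequence \cite[\S 3]{milnor} reads
    \[
        \K_1(P_1)^2 \to \K_1(R_1) \to \K_0(R_0) \to \K_0(P_1)^2 \to \K_0(R_1).
    \]
    Here \(\K_1(P_1) = \{\pm 1\}\) and \(\K_0(P_1) = \Z\). The only units of \(R_1\) are \(\pm 1\), since \(2 \neq 0\) in \(S\). Hence \(\K_0(R_0) \cong \Z \oplus \SK_1(\infty, R_1)\). The same holds for \(R_0'\), compatibly with the inclusions, and the fourth condition follows.
\end{proof}

Recall that every countable abelian group embeds into the divisible group \((\Q \oplus \Q / \Z)^{(\N)}\), which is recursively presented.

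\begin{theorem} \label{universal}
    There are a polynomial ring \(P\) over \(\Z\) in finitely many variables and an ideal \(I \leqt P\) with the following properties.
    \begin{enumerate}
        \item For every \(n \geq 3\) the group \(\SL(n, P, I) / \E(n, P, I)\) contains every countable abelian group.
        \item For every \(4 \leq n < \infty\) the group \(\St(n, P / I)\) is finitely presented, its center contains every countable abelian group, and its word problem is unsolvable.
    \end{enumerate}
    Moreover, for every \(i \geq 0\) there is a finitely generated commutative ring whose stable \(\K_i\)-group contains every countable abelian group.
\end{theorem}
\begin{proof}
    Take \(P\) and \(S = P / I\) from the proof of theorem \ref{main}. The group \(F / W\) contains every recursively presented abelian group, and therefore every countable one. By (\ref{embedding}) and lemma \ref{exact} it embeds into \(\D(S, N)\). The first claim now follows from lemma \ref{double}.

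    For \(4 \leq n < \infty\) the Steinberg group of a finitely presented ring is finitely presented \cite{krstic-mccool}, and \(\K_2(n, S)\) is central in \(\St(n, S)\) because \(S\) is commutative \cite{another}. The symbol \(\ds{m_0}{x_1^a}\) is trivial if and only if \(e_a \in W\). It is given by an explicit word, since \((1 - m_0 x_1^a)^{-1} = 1 + m_0 x_1^a\), and the Steinberg relations rewrite this word effectively in a finite set of generators. The subgroup \(W\) is not recursive, because one of the subgroups \(W_k\) is spanned by a non-recursive set of basis vectors. So the word problem is unsolvable.

    For \(i \leq 2\) the last claim follows from theorem \ref{main}. For larger \(i\) it follows by induction, since \(\K_i(R)\) is a direct summand of \(\K_{i + 1}(R[t, t^{-1}])\) by the fundamental theorem \cite[V.8.2]{weibel}.
\end{proof}

Finally, we return to reductive groups. We use the elementary subgroup \(\E_G\) from \cite{loc-iso}. It is normal by \cite[theorem 2]{loc-iso}, and for split \(G\) it is generated by the root subgroups by \cite[theorem 3]{loc-iso}.

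\begin{theorem} \label{reductive}
    Let \(G\) be a reductive group scheme of local isotropic rank \(\geq 2\) over a finitely generated ring \(K\). Suppose that some geometric fiber of \(G\) in characteristic zero has a simple factor of type other than \(\mathsf B_2\). Then there are an integer \(h \geq 1\) and a finitely generated \(K\)-algebra \(R\) such that \(G(R) / \E_G(R)\) contains every countable abelian group without \(h\)-torsion. If \(K = \Z\) and \(G\) is split, then one may take \(h = 1\).
\end{theorem}
\begin{proof}
    The type of the geometric fibers is locally constant on the spectrum of \(K\). Choose a closed point of the spectrum of \(K \otimes \Q\) where the fiber has a factor as in the statement, split \(G\) over a finite extension of its residue field, and clear denominators. We get a homomorphism \(K \to O\) such that \(G_O\) is split, where \(O\) is obtained from the ring of integers of a number field by inverting an integer \(h \geq 1\). The ring \(O\) is a free \(\Z[1 / h]\)-module of some finite rank \(e\). If \(K = \Z\) and \(G\) is split, take \(O = \Z\) and \(h = 1\). Put \(R = R_1 \otimes O\), in the notation of the proof of theorem \ref{main}.

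    Let \(G_0\) be the split form of \(G_O\) over \(\Z\). Every reduced irreducible root system of rank \(\geq 2\) other than \(\mathsf B_2\) has a closed subsystem of type \(\mathsf A_2\). So there is a homomorphism \(\SL_3 \to G_0\) with finite kernel that maps root subgroups to root subgroups. Choose also a faithful representation \(G_0 \to \SL_d\). It maps root elements to products of elementary matrices, since \(\SL(d, \Z[t]) = \E(d, \Z[t])\).

    The group
    \[
        A = \Bigl(\Q \oplus \bigoplus_{p \nmid h} \Z[1 / p] / \Z\Bigr)^{(\N)},
    \]
    where \(p\) runs over primes, is recursively presented. We embed it into \(Q\) by (\ref{embedding}) and obtain homomorphisms
    \[
        A \to \SK_1(3, R_1) \to G(R) / \E_G(R) \to \K_1(R).
    \]
    Let \(A_0\) be the kernel of \(A \to G(R) / \E_G(R)\). We claim that \(A_0\) has finite exponent.

    First note that the stabilization map \(A \to \K_1(R_1[1 / h])\) is injective. Indeed, \(A\) has no \(h\)-torsion, so it embeds into \(Q[1 / h]\). The latter group embeds into \(\K_1(R_1[1 / h])\) by lemmas \ref{exact} and \ref{double} applied over \(T[1 / h]\).

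    Let \(\sigma \colon \SL_2 \to \SL_3 \to G_0 \to \SL_d\) be the composition, and let \(\Z[\SL_2]\) be the coordinate ring of \(\SL_2\). The scheme \(\SL_2\) is an affine line bundle over \(\mathbb A^2 \setminus \{0\}\). So homotopy invariance and localization \cite{quillen} give \(\K_1(\Z[\SL_2]) \cong \K_1(\Z) \oplus \K_0(\Z)\), that is, \(\SK_1(\infty, \Z[\SL_2]) \cong \Z\). Let \(a, b \in \Z\) be the classes of the generic matrix and of its image under \(\sigma\). Then \(b \neq 0\), because a non-trivial representation of \(\SL(2, \mathbb C)\) acts on the third homotopy groups by its Dynkin index, which is positive. By specialization,
    \[
        a\, [\sigma(g)] = b\, [g] \text{ in } \K_1(R_1)
        \quad \text{for all } g \in \SL(2, R_1).
    \]

    By lemma \ref{double} an element \(\xi \in A_0\) is represented by some \(g \in \SL(2, R_1)\). Its image \([\sigma(g)]\) in \(\K_1(R)\) is zero, so \(b\, [g] = 0\) in \(\K_1(R)\). Applying the transfer for the free extension \(R_1[1 / h] \subseteq R\), we get \(eb\, [g] = 0\) in \(\K_1(R_1[1 / h])\). Thus \(eb\, \xi = 0\), which proves the claim.

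    The group \(A / A_0\) is countable, divisible, and of infinite torsion-free rank. For each prime \(p \nmid h\), multiplication by \(eb\) maps its \(p\)-primary part onto that of \(A\), so this part has infinite rank. By the classification of divisible groups \(A / A_0 \cong A\). It remains to note that the divisible hull of a countable abelian group without \(h\)-torsion embeds into \(A\).
\end{proof}

\end{document}
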